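# X-ray line shape of the liquid potassium surface: layering and anharmonic capillary wave excitations

Claude

*Autonomous unpublished manuscript*

## Abstract

X-ray studies of layering at liquid surfaces rely on the Gaussian capillary wave cross section $d\sigma/d\Omega\propto|\Phi(q_z)|^2q_{xy}^{\eta-2}$. We derive the first correction to this law for an arbitrary isotropic liquid. The calculation includes anharmonic capillary waves, bending rigidity, the response of the intrinsic profile to slope and curvature, and dispersion forces. Rotational invariance fixes the correction completely. Both $\Phi$ and $\eta$ must be evaluated at the total momentum transfer $Q$, and the line shape acquires the factor $1-(1+A_H/16k_BT-\eta/4)\,q_{xy}^2/Q^2$, where $A_H$ is the Hamaker constant. With no new adjustable parameter, the relative error of the singular scattering falls from order $q_{xy}^2$ to order $q_{xy}^4$, up to logarithms. We show that it cannot be reduced further without additional microscopic information. It follows that the layering peak lies on a sphere of constant $Q$, rather than on a plane of constant $q_z$. For potassium the correction is about $10^{-3}$ at the offset used in the existing measurement. It is estimated to reach 10% on the flank of the layering peak at $q_{xy}=0.2$ Å$^{-1}$.

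## 1. Introduction

Atoms at the free surface of a liquid metal arrange themselves in layers. In Hg, Ga and In the layers produce a peak in the x-ray surface structure factor $\Phi(q_z)$ [1]. Shpyrko et al. [2] extended the evidence to potassium, whose surface tension $\gamma$ is much lower, and a later measurement found no comparable effect in water [3]. In such liquids the thermal capillary waves are strong, and $\Phi$ can be obtained only after their scattering has been divided out. This is done with the law $d\sigma/d\Omega\propto|\Phi(q_z)|^2q_{xy}^{\eta-2}$, where $\eta=k_BTq_z^2/2\pi\gamma$ [4]. Reference [2] verified it up to $\eta=0.82$, but did not reach the expected layering peak of K at $\eta\approx1.75$.

The law rests on two approximations. The first is that the energy is quadratic in the height of the surface. The second is that a wave shifts the density profile vertically without changing it. Neither is compatible with the isotropy of a liquid, and later work has gone beyond them only in part. Shen et al. reconstructed the reflectivity from off-specular data [5] and added a bending rigidity to the model [6], but their theory remains Gaussian. Meunier's mode-coupling correction [7] has the same form as a rigidity. Dispersion forces are known to add a nonanalytic term to the wave spectrum [8]. Parry et al. [9] showed within linear response that a wave does not displace the profile rigidly, and MacDowell [10] studied a profile that follows the local normal. Höfling and Dietrich [11] showed how the bulk background affects the apparent rigidity. These studies suggest that any correction to the line shape must involve new microscopic parameters.

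We show here that the first correction to the singular scattering involves none. The closest earlier results come from field theory. The area of a surface is a $T\bar T$ deformation of the Gaussian energy [12], and such a deformation adds a logarithm to correlation functions [13]. Cardy [14] resummed the logarithms into a momentum-dependent exponent, which in the present notation is $\eta(Q)$. The accompanying nonlogarithmic term depends on the regulator in those calculations. Hellerman and Maeda [15] found that symmetry makes the coupling of a long string to an external scalar field unique at the first subleading order, but only estimated the corrections to its correlation function. The removal of curvature terms used below is also standard for strings [16]. What is new here is the complete line shape at this order, including the finite coefficient, the argument of $\Phi$, and the dispersion term at finite $\eta$. The work is theoretical and reports no new data.

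## 2. Theoretical Details

Write $q=q_{xy}$, $Q^2=q_z^2+q^2$ and $\ell^2=k_BT/2\pi\gamma$. For the electron density $\rho$ at lateral position $\mathbf r$, and for $q_z>0$, define

$$
\hat\rho(\mathbf r)=\int dz\,\rho(\mathbf r,z)e^{iq_zz},\qquad
G(r)=\langle\hat\rho(\mathbf r)\hat\rho^*(0)\rangle,\qquad
S=\int d^2r\,e^{i\mathbf q\cdot\mathbf r}G(r). \tag{1}
$$

In the Born approximation $d\sigma/d\Omega=r_e^2SA_0/\sin\alpha$, where $r_e$ is the classical electron radius and $A_0/\sin\alpha$ is the illuminated area.

We make two assumptions.

(i) Both phases are isotropic, and the Hamiltonian is invariant under translations and rotations. Gravity is neglected, as in Ref. [2].

(ii) The height $h(\mathbf r)$ is the only soft variable. After all other variables are averaged over, the free energy and $\hat\rho$ have expansions in derivatives of $h$, and the remaining correlations are short ranged. The coefficients are arbitrary, and those of $\hat\rho$ are smooth in $q_z$. The one nonlocal interaction allowed is a pair attraction $-C_6/R^6$. Its Hamaker constant is $A_H=\pi^2C_6n^2$, where $n$ is the number density difference between the phases, and we set $\mu=A_H/16k_BT$.

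The modulus of the surface structure factor is defined by the leading behavior of $G$ at large $r$,

$$
G_0(r)=\frac{\rho_\infty^2}{q_z^2}\,|\Phi(q_z)|^2\left(\frac r{r_0}\right)^{-\eta},
\qquad \eta=\ell^2q_z^2,\qquad r_0=\frac{2e^{-\gamma_E}}{q_{\max}}. \tag{2}
$$

Here $\rho_\infty$ is the bulk electron density and $\gamma_E$ is Euler's constant. For a rigid profile carried by Gaussian waves with cutoff $q_{\max}$, this is the $\Phi$ of Ref. [2]. The Fourier transform of Eq. 2 is the usual law [4],

$$
S_0=\frac{\rho_\infty^2k_BT}{\gamma}\,|\Phi(q_z)|^2\,\frac{f(\eta)}{q^2}\left(\frac q{q_{\max}}\right)^{\eta},
\qquad
f(\eta)=e^{-\gamma_E\eta}\,\frac{\Gamma(1-\eta/2)}{\Gamma(1+\eta/2)}. \tag{3}
$$

The factor $f=1+O(\eta^3)$ is omitted in Ref. [2]. A bending rigidity $\kappa$ adds to the Gaussian height correlation a term proportional to $K_0(r\sqrt{\gamma/\kappa})$, which decays exponentially. The singular part of the extended model [6] therefore also has the form of Eq. 3.

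Our result is that, under assumptions (i) and (ii),

$$
G(r)=G_0(r)\left\{1+\frac{\eta\ell^2}{r^2}\left[\eta\left(\ln\frac r{r_0}-\frac14\right)-s+\mu\right]+O(r^{-4})\right\},
\qquad s=\frac{d\ln|\Phi|}{d\ln q_z}. \tag{4}
$$

Here and below, $O(\cdot)$ ignores powers of logarithms, and we take $\Phi\neq0$. With $\eta_Q=\ell^2Q^2$, the corresponding line shape is

$$
\boxed{\;S=\frac{\rho_\infty^2k_BT}{\gamma}\,|\Phi(Q)|^2\,\frac{f(\eta_Q)}{q^2}\left(\frac q{q_{\max}}\right)^{\eta_Q}
\left[1-\left(1+\mu-\frac{\eta_Q}4\right)\frac{q^2}{Q^2}\right]+S_{\rm reg}+O(q^{\eta+2})\;} \tag{5}
$$

where $S_{\rm reg}$ is a polynomial in $q^2$. The error of Eq. 3 is $O(q^\eta)$, larger by two powers of $q$.

The expansion is in $q$, and $\eta$ need not be small. When $\eta$ is an even integer, Eq. 4 is unchanged and the pole of $f$ cancels against $S_{\rm reg}$, leaving a logarithm. The choice of $q_{\max}$ is a convention, since only $|\Phi(Q)|^2q_{\max}^{-\eta_Q}$ enters.

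## Practical Considerations

Three points matter when Eq. 5 is applied to data.

The first is the choice of scan. At fixed $Q$ the exponent and $\Phi$ are constant, and so is the bulk scattering, apart from a smooth absorption factor. For $\eta_Q<2$ such a scan is described to the accuracy of Eq. 5 by the amplitude $|\Phi(Q)|^2$ and a background $B_0+B_1q^2$. At this order the bending rigidity and the curvature response of the profile affect only these three numbers. At fixed $q_z$, on the other hand, the singular term $S_{\rm sing}$ of Eq. 5 differs from Eq. 3 by

$$
\frac{S_{\rm sing}}{S_0}-1\simeq q^2\left[\frac{s-1-\mu+\eta/4}{q_z^2}+\ell^2\left(\ln\frac q{q_{\max}}+\frac{f'}f\right)\right]. \tag{6}
$$

The second point is the position of the layering peak. Equation 3 places it on the plane $q_z=q_{\rm peak}$, and Eq. 5 places it on the sphere $Q=q_{\rm peak}$. The layering peak therefore bends in the same way as the bulk diffraction ring, and this bending cannot be used to identify a signal as bulk scattering. For a Lorentzian peak in $|\Phi|^2$ of half-width $w$, the term in $s$ in Eq. 6 reaches $q^2/2Qw$ on the flanks.

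A narrow peak need not spoil Eq. 5 in the same way. Suppose that $\rho$ is convolved with a short-ranged radial kernel whose transform is $K$. Then $S$ is multiplied by exactly $|K(Q)|^2$, and $\Phi(q_z)$ by $K(q_z)$. Equation 5 reproduces this identity, so its relative error is the same for both densities. The oscillatory tail of a layered profile is governed by a complex zero of the inverse bulk structure factor [17], and choosing $K$ to be that function removes the resonance. To the extent that the layering peak is this bulk resonance, Eq. 5 already contains all powers of $q^2/Qw$.

The third point is the size of the effect for K. With $T=343$ K and $\gamma=110$ mN/m, $\ell^2=0.69$ Å$^2$. We take $q_{\max}=0.68$ Å$^{-1}$, corresponding to a neighbor distance of 4.6 Å.

To estimate $\mu$ for a metal we use nonretarded continuum electrodynamics. The dispersion free energy is then $k_BT\sum_m'\ln\det(1-\beta_m\mathcal K)$, where the sum is over Matsubara frequencies, $\beta=(\epsilon-1)/(\epsilon+1)$, and $\mathcal K$ is the electrostatic double-layer operator of the surface. Since $\mathcal K$ vanishes for a plane, the nonlocal term of second order in $h$ comes from ${\rm Tr}\,\mathcal K^2$ alone. It therefore has the pairwise form, with $A_H=\frac32k_BT\sum_m'\beta_m^2$. For a Drude metal this is $3\hbar\omega_p/16\sqrt2$, and $\hbar\omega_p=4.2$ eV gives $\mu\approx1.2$.

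The $0.2^\circ$ offset of Ref. [2] corresponds to $q=0.014$ Å$^{-1}$. At $q_z=1.1$ Å$^{-1}$, Eq. 6 then gives $(1.7s-8)\times10^{-4}$, so the use of the Gaussian line shape was justified there.

Larger offsets become important near $q_{\rm peak}=1.6$ Å$^{-1}$. For $\eta>1$ the integral of the squared signal, $\int d^2q\,q^{2\eta-4}$, is dominated by the largest $q$ retained, and so is the statistical weight of a fit against a flat background. At $q=0.2$ Å$^{-1}$ the peak moves by 0.013 Å$^{-1}$ in $q_z$. For an illustrative half-width $w=0.12$ Å$^{-1}$, this changes the singular intensity on the lower flank by about 10%.

## Calculations

We first take $\mu=0$. The method is to compute $G$ for a horizontal surface and for a slightly tilted one. The same unknown coefficient appears in both, and isotropy determines it.

**Terms that can contribute.** Invariance under vertical translations implies that the free energy $H$ depends only on derivatives of $h$, and that $\hat\rho$ is $e^{iq_zh}$ times a function of derivatives. Invariance under rotations about the vertical allows only even numbers of derivatives.

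Up to total derivatives, $H$ has three terms with four derivatives: $(\nabla h)^4$, $(\nabla h)^2\nabla^2h$ and $(\nabla^2h)^2$. The last two describe spontaneous curvature and bending rigidity. Both contain $\nabla^2h$, which is the variation of the Gaussian energy. A substitution $h\to h+c_1(\nabla h)^2+c_2\nabla^2h$ therefore removes them. It generates terms with six or more derivatives and changes the coefficients of $\hat\rho$, which are arbitrary in any case. Hence, without loss of generality,

$$
\frac H{k_BT}=\frac1{2\pi\ell^2}\int d^2y\left[\frac12(\nabla h)^2-\frac g8(\nabla h)^4+\cdots\right], \tag{7}
$$

$$
\hat\rho=a\left[1+b(\nabla h)^2+b'\nabla^2h+\cdots\right]e^{iq_zh}, \tag{8}
$$

where $a$, $b$ and $b'$ are complex functions of $q_z$. A plane of slope $p$ has free energy $\gamma\sqrt{1+p^2}$ per unit projected area. This identifies $\gamma$ as the macroscopic tension and implies $g=1$. We leave $g$ free as a check.

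We expand about the Gaussian measure, for which $\langle h(\mathbf r)h(0)\rangle=-\ell^2\ln r$. Products at one point are normal ordered. Interaction vertices are excluded from discs of radius $\varepsilon$ around $0$ and $\mathbf r$, and power divergences are dropped. Any other short-distance prescription differs from this one by local terms, which only redefine the coefficients in Eqs. 7 and 8.

Up to logarithms, a term with $m$ derivatives then contributes to $G/G_0$ at order $r^{2-m}$ if it belongs to $H$, and at order $r^{-m}$ if it belongs to $\hat\rho$. At order $r^{-2}$ only the displayed terms are needed, each to first order. All other contributions are $O(r^{-4})$.

**The horizontal surface.** At leading order $G=|a|^2r^{-\eta}$, which is Eq. 2. By Wick's theorem, a normal-ordered polynomial inserted at $\mathbf y$ is evaluated on the field induced by the two exponentials,

$$
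\bar h(\mathbf y)=iq_z\ell^2u(\mathbf y),\qquad u=\ln\frac{|\mathbf y|}{|\mathbf y-\mathbf r|}. \tag{9}
$$

At either end point only the field of the other end counts. At both ends this field has $\nabla\bar h=iq_z\ell^2\mathbf r/r^2$ and $\nabla^2\bar h=0$, so $b'$ drops out. With $b_r={\rm Re}\,b$,

$$
\frac G{G_0}=1-\frac{2b_r\eta\ell^2}{r^2}+\frac{g\eta^2\ell^2}{16\pi}J_4,\qquad J_4=\int' d^2y\,|\nabla u|^4, \tag{10}
$$

where the prime excludes the two discs.

**The tilted surface.** Replace $h$ by $\mathbf p\cdot\mathbf y+h$ and work to first order in $\mathbf p$. The density gains the phase $e^{iq_z\mathbf p\cdot\mathbf y}$, and the bracket in Eq. 8 gains $2b\,\mathbf p\cdot\nabla h$. Apart from a total derivative, $H/k_BT$ gains $-(g/4\pi\ell^2)\int(\mathbf p\cdot\nabla h)(\nabla h)^2$. The omitted terms contribute at order $p/r^3$. If $G_p$ is the correlation function of the tilted surface, the part of $e^{-iq_z\mathbf p\cdot\mathbf r}G_p/G_0$ linear in $\mathbf p$ is therefore

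$$
iq_z\ell^2\,\mathbf p\cdot\left[\frac{4b_r\mathbf r}{r^2}-\frac{g\eta}{4\pi}\mathbf J_3\right],\qquad
\mathbf J_3=\int' d^2y\,|\nabla u|^2\nabla u. \tag{11}
$$

**The two integrals.** Treat $y$ as a complex number, with $r$ on the real axis, and put $y/(r-y)=e^{u+i\varphi}$. Then

$$
|\nabla u|^2d^2y=du\,d\varphi,\qquad
|\nabla u|=\frac2r(\cosh u+\cos\varphi),\qquad
\frac{\mathbf r}r\cdot\nabla u=\frac2r(1+\cosh u\cos\varphi).
$$

The region outside the discs is $|u|<U(\varphi)$, where $v=e^U$ satisfies

$$
v^2+2v\cos\varphi+1=r^2/\varepsilon^2 .
$$

Thus $v=r/\varepsilon-\cos\varphi+O(\varepsilon/r)$. By symmetry $\mathbf J_3$ is parallel to $\mathbf r$. Writing $\Lambda=\ln(r/\varepsilon)$ and dropping terms that vanish with $\varepsilon$, we find

$$
\mathbf J_3=\frac{4\mathbf r}{r^2}\int_0^{2\pi}d\varphi\,(U+\sinh U\cos\varphi)=2\pi(4\Lambda-1)\frac{\mathbf r}{r^2}, \tag{12}
$$

$$
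J_4=\frac4{r^2}\int_0^{2\pi}d\varphi\left[\tfrac12\sinh2U+4\sinh U\cos\varphi+(1+2\cos^2\varphi)U\right]
=\frac{2\pi}{\varepsilon^2}+\frac{8\pi}{r^2}(2\Lambda-1). \tag{13}
$$

In Eq. 13 the first two terms in the bracket reduce to $r^2/4\varepsilon^2-\frac14+\frac32v\cos\varphi$ by the equation for $v$. The term $2\pi/\varepsilon^2$ is absorbed into $a$.

**Isotropy.** The tilted liquid is a rotated copy of the horizontal one. Resolving $\mathbf Q$ along and normal to the tilted plane gives

$$
S_p(\mathbf q,q_z)=S(\mathbf q+q_z\mathbf p,\;q_z-\mathbf p\cdot\mathbf q)+O(p^2).
$$

In real space this reads

$$
e^{-iq_z\mathbf p\cdot\mathbf r}G_p=G-i\,\mathbf p\cdot\nabla\,\partial_{q_z}G+O(p^2). \tag{14}
$$

Equation 2 gives $\nabla G_0=-\eta G_0\mathbf r/r^2$ and

$$
\eta\,\partial_\eta\ln G_0=s-1-\eta\ln(r/r_0), \tag{15}
$$

where $\partial_\eta=(2\ell^2q_z)^{-1}\partial_{q_z}$ acts on all of the $q_z$ dependence. The leading part of Eq. 14 linear in $\mathbf p$ is therefore

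$$
2iq_z\ell^2\,\frac{\mathbf p\cdot\mathbf r}{r^2}\left[s-\eta\ln\frac r{r_0}\right]G_0 .
$$

Comparison with Eqs. 11 and 12 gives

$$
4b_r-g\eta\left(2\ln\frac r\varepsilon-\frac12\right)=2s-2\eta\ln\frac r{r_0}.
$$

The coefficients of $\ln r$ agree only if $g=1$, as anticipated. The remaining terms give

$$
b_r=\frac s2+\frac\eta2\ln\frac{r_0}\varepsilon-\frac\eta8. \tag{16}
$$

We now insert Eqs. 13 and 16 into Eq. 10:

$$
\frac G{G_0}-1=\frac{\eta\ell^2}{r^2}\left[-2b_r+\eta\left(\Lambda-\frac12\right)\right]
=\frac{\eta\ell^2}{r^2}\left[\eta\left(\ln\frac r{r_0}-\frac14\right)-s\right].
$$

The radius $\varepsilon$ has canceled. This is Eq. 4 for $\mu=0$.

**Dispersion forces.** To second order in $h$, the pair attraction contributes

$$
\frac{A_H}{4\pi^2}\iint d^2y\,d^2y'\,\frac{[h(\mathbf y)-h(\mathbf y')]^2}{|\mathbf y-\mathbf y'|^6}
$$

to $H$. This term scales as $r^{-2}$. Any further nonlocal term in $H$ carries at least two more derivatives or inverse powers of distance. The nonlocal response of $\hat\rho$ involves a single integral over the kernel $|\mathbf y-\mathbf y'|^{-6}$. Both therefore scale as $r^{-4}$. On the tilted surface the dispersion force first contributes at order $p/r^3$, so Eq. 16 is unaffected.

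The nonanalytic part of $\int d^2y\,(1-\cos\mathbf q\cdot\mathbf y)/y^6$ is $(\pi/32)q^4\ln q$. The stiffness $\gamma q^2$ thus acquires the known term $(A_H/32\pi)q^4\ln q$ [8], and the height spectrum changes by $-(k_BTA_H/32\pi\gamma^2)\ln q$. For $r>0$ the inverse transform of $\ln q$ is $-1/2\pi r^2$. Hence $\langle h(\mathbf r)h(0)\rangle$ gains $\mu\ell^4/r^2$, and $G/G_0$ gains $q_z^2\mu\ell^4/r^2=\mu\eta\ell^2/r^2$. This completes Eq. 4.

**The line shape.** For $r>0$ we have $\nabla^2G_0=\eta^2G_0/r^2$. Together with Eq. 15 this gives

$$
-\ell^2\nabla^2\partial_\eta G_0=\frac{\eta\ell^2}{r^2}\left[\eta\ln\frac r{r_0}-s-1\right]G_0 .
$$

Equation 4 can therefore be written

$$
G=\left[1-\ell^2\nabla^2\partial_\eta+\left(1+\mu-\frac\eta4\right)\frac{\nabla^2}{q_z^2}\right]G_0+O(r^{-\eta-4}). \tag{17}
$$

The transform of $r^{-x}$, restricted to $r$ larger than any fixed distance, is

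$$
2^{2-x}\pi\,\frac{\Gamma(1-x/2)}{\Gamma(x/2)}\,q^{x-2}
$$

plus an entire function of $q^2$. The short-distance part of $G$, which contains the bulk scattering, contributes only to $S_{\rm reg}$. For the remainder in Eq. 17, expand the Bessel function $J_0(qr)$ as far as the moments converge and split the integral at $r=1/q$. This yields a polynomial in $q^2$ plus $O(q^{\eta+2})$.

In the singular part we may thus replace $\nabla^2$ by $-q^2$ and $G_0$ by $S_0$. To this order, the operator $1+\ell^2q^2\partial_\eta$ replaces $q_z^2$ by $q_z^2+q^2=Q^2$ everywhere in $S_0$. The result is Eq. 5.

**Two checks.** The term in $s$ can be tested with the profile $\rho_0[(z-h)/\sqrt{1+(\nabla h)^2}]$, which follows the local normal [10]. Its transform is proportional to $\Phi\big(q_z\sqrt{1+(\nabla h)^2}\big)e^{iq_zh}/q_z$. This gives $b_r=s/2$, in agreement with Eq. 16 as $T\to0$.

The constant $\frac14$ can be tested without the tilted surface. Take a sharp interface of dimension $d=2-\delta$, with energy proportional to its area. Dimensional regularization preserves rotational invariance [18], so $g=1$ and $\hat\rho=\rho_\infty e^{iq_zh}/iq_z$ exactly. Set $k_BT/\gamma=\Omega_d\ell^2$, where $\Omega_d$ is the area of the unit sphere. Then

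$$
G_0=\frac{\rho_\infty^2}{q_z^2}e^{-\eta r^\delta/\delta},\qquad
\frac G{G_0}-1=\frac{\eta^2\ell^2}{8\Omega_d}\int d^dy\,|\mathbf E_0-\mathbf E_r|^4,
$$

with $\mathbf E_0=\mathbf y/y^d$ and $\mathbf E_r=(\mathbf y-\mathbf r)/|\mathbf y-\mathbf r|^d$.

As $\delta\to0$, the region outside the discs gives Eq. 13. Inside the disc at the origin, $E_0^4$ gives $-\pi/\varepsilon^2$. The term $E_0^2\,\mathbf E_0\cdot\mathbf E_r$ gives zero, because $\mathbf E_r$ has no flux through a sphere that excludes $\mathbf r$. The terms $2E_0^2E_r^2+4(\mathbf E_0\cdot\mathbf E_r)^2$ give $(2+4/d)\,\Omega_dr^{2\delta-2}\varepsilon^\delta/\delta$, and the rest vanishes with $\varepsilon$. The other disc contributes equally. The integral is therefore $\Omega_dr^{3\delta-2}(8/\delta-2)+O(\delta)$, and

$$
\frac G{G_0}-1=\eta^2\ell^2r^{3\delta-2}\left(\frac1\delta-\frac14\right). \tag{18}
$$

In $d$ dimensions $\nabla^2G_0=\eta^2r^{2\delta-2}G_0$. Equation 17 with $\mu=0$ thus predicts $G/G_0-1=\eta^2\ell^2r^{2\delta-2}(r^\delta/\delta-\frac14)$. This agrees with Eq. 18 in both the pole and the finite part.

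**The next order.** Add to the density the term $\int dA\,k(|\mathbf x-\mathbf X|)\,\mathcal R(\mathbf X)$. Here $\mathbf X$ runs over the surface, $\mathcal R$ is the Gaussian curvature, and $k$ is any short-ranged function, with transform $\tilde k$. This term satisfies assumptions (i) and (ii). To leading order it adds $\tilde k(q_z)\,\mathcal R\,e^{iq_zh}$ to Eq. 8.

On the field $\bar h=iq_z\ell^2\ln y$, the curvature at distance $r$ is $\bar h'\bar h''/r=\eta\ell^2/r^4$. At fixed $\Phi$, $\gamma$ and $A_H$, the ratio $G/G_0$ therefore changes by

$$
2\,{\rm Re}(\tilde k/a)\,\frac{\eta\ell^2}{r^4}, \tag{19}
$$

and the coefficient is arbitrary. No formula that contains only $\Phi$, $\gamma$, $A_H$ and $T$ can be correct at order $r^{-4}$ for all systems satisfying (i) and (ii).

## Discussion

The scattering from a liquid surface can still be written as a structure factor times a capillary wave factor one order beyond the Gaussian approximation, provided that both are evaluated at $Q$. The reason for the change of argument is geometrical. Off-specular scattering is reflection from patches whose normal points along $\mathbf Q$, and such a patch samples its own profile at wave number $Q$. The shift of the exponent agrees with Cardy's result [14], with his coupling $2\lambda$ equal to $\ell^2$.

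Reference [2] left open how far the capillary wave model can be trusted once its short-wavelength form is in doubt. Equation 5 answers this for the singular scattering. The unknown short-distance physics is confined to the value of $\Phi$ and to a smooth background until relative order $q^4$, and Eq. 19 shows that it does enter there. The same conclusion applies to alloys, to dielectric liquids and to interfaces between two liquids, as long as the height is the only soft variable.

The result has three limitations. It is a systematic long-wavelength expansion based on assumption (ii), and not a rigorous theorem about a system of atoms. The value of $\mu$ for K is an estimate, since retardation and the spatial dispersion of the electron gas were neglected. Finally, no calculation can establish the layering peak of K, which has to be measured. Close to $\eta=2$ the correction, proportional to $q^\eta$, will be hard to separate from the background term $B_1q^2$. The lower flank of the peak, where $s$ is large and $\eta$ is still well below 2, is therefore the natural place for a test. There Eq. 5 predicts that scans at fixed $q_z$ and at fixed $Q$ yield the same $\Phi$, with no further parameter in the singular scattering.
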